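\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\lk}{\operatorname{lk}}

\title[A short connectivity proof for unavoidable complexes]{A short proof of the connectivity theorem for collectively unavoidable complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joji\'c, Panina and \v Zivaljevi\'c showed that a balanced, collectively $r$-unavoidable family of subcomplexes of $2^{[m]}$ has an $(m-r-1)$-connected symmetrized deleted join. We give an elementary proof of this theorem (Theorem~\ref{thm:main}), and hence of their Tverberg-Van Kampen-Flores type result (Theorem~\ref{thm:tverberg}). It consists of a pigeonhole argument and an induction which attaches cones. Neither discrete Morse theory nor shellability is used. The same proof bounds the connectivity of all links and works under a weaker hypothesis.
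\end{abstract}

\maketitle

\section{Introduction}

A theorem of Tverberg-Van Kampen-Flores type asserts that every continuous map from a large simplex to $\mathbb R^d$ sends $r$ disjoint faces of a prescribed kind to sets with a common point. When $r$ is a prime power, it suffices to prove that the complex of all permitted $r$-tuples of faces is highly connected.

Joji\'c, Vre\'cica and \v Zivaljevi\'c \cite{jvz} did this by a shelling, for faces whose prescribed dimensions differ by at most one, and so confirmed a conjecture from \cite{bfz}. (For a recent approach to this intersection problem by the constraint method, see \cite[Section~8]{bfs}.) Joji\'c, Panina and \v Zivaljevi\'c \cite[Theorem~2.4]{jpz} extended the connectivity bound to all balanced families which are collectively unavoidable in the sense of \cite{jnpz}. They build a discrete vector field in $r$ steps, prove that it is acyclic, and analyze its critical simplices. Bludov \cite{bludov} obtained a colored version by the same method. We know of no other proof of the theorem of \cite{jpz} in its full generality.

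\medskip
In this note we prove that theorem in three short lemmas. The new observation is that, among $r$ disjoint sets which are not too small, one belongs to \emph{many} of the complexes (Lemma~\ref{lem:many}). There are so many that a complex for this set remains available however the other sets are assigned. This provides a cone point, and an induction does the rest.

Two ingredients are borrowed. The idea of reserving the $i$-th unused element for the $i$-th factor of the join comes from the matchings of \cite{jnpz,jpz}; our ``diagonal'' is a form of the ``passport'' of \cite{jpz}. Induction on links and deletions is a standard device, see \cite{pb} and, for chessboard complexes, \cite{zie}.

\medskip
Section~\ref{sec:connectivity} contains the whole proof. In Section~\ref{sec:tverberg} we recall how the Tverberg type theorem follows, and compare the argument with the earlier ones. Section~\ref{sec:weaker} weakens the unavoidability hypothesis. The two textbook facts about connectivity which we use are stated in the Appendix.

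\section{Connectivity of the symmetrized deleted join}\label{sec:connectivity}

\subsection{Preliminary definitions}

Let $m,r\geq 1$ and $k\geq 0$ be integers, and let $\mathcal K=\langle K_1,\dots,K_r\rangle$ be a family of subcomplexes of $2^{[m]}$. Every complex contains the empty simplex.

\begin{dfn}[\cite{jnpz,jpz}]
The family $\mathcal K$ is \emph{$(m,k)$-balanced} if each $K_j$ contains all subsets of $[m]$ with at most $k$ elements and none with more than $k+1$. It is \emph{collectively unavoidable} if there are no pairwise disjoint sets $C_1,\dots,C_r\subseteq[m]$ with $C_j\notin K_j$ for all $j$.
\end{dfn}

We picture $[m]\times[r]$ as a board with $m$ rows and $r$ columns. The simplices of the complex $[r]^{*m}$ are the sets of squares with at most one square in each row. Such a simplex is written $\sigma=(A_1,\dots,A_r;B)$. Here the \emph{part} $A_i$ is the set of rows occupied in column $i$, and $B=B(\sigma)$ is the set of \emph{free} rows, those containing no square of $\sigma$.

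\begin{dfn}[\cite{jvz,jpz}]
The \emph{symmetrized deleted join} $SymmDelJoin(\mathcal K)$ is the subcomplex of $[r]^{*m}$ formed by the simplices whose parts can be assigned to distinct complexes containing them. That is, $A_i\in K_{\pi(i)}$ for all $i$, for some $\pi\in S_r$.
\end{dfn}

\begin{dfn}
A simplex $\sigma$ of $[r]^{*m}$ is \emph{small} if it has at least $r$ free rows, or equivalently at most $m-r$ vertices. If $b_1<b_2<\cdots$ are the free rows of any simplex $\sigma$, its \emph{diagonal} is
\[
D(\sigma)=\{(b_i,i)\ :\ 1\leq i\leq \min(r,|B(\sigma)|)\}.
\]
\end{dfn}

\subsection{The main theorem}

\begin{thm}[{\cite[Theorem~2.4]{jpz}}]\label{thm:main}
If $\mathcal K$ is $(m,k)$-balanced and collectively unavoidable, then $SymmDelJoin(\mathcal K)$ is $(m-r-1)$-connected.
\end{thm}

\begin{proof}
Consider the following property of a subcomplex $X\subseteq[r]^{*m}$.
\begin{itemize}
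\item[$(*)$] For each small $\sigma\in X$ there is a square $x\in D(\sigma)$ such that $\rho\cup\{x\}\in X$ for every small $\rho\in X$ with $\sigma\subseteq\rho\subseteq\sigma\cup D(\sigma)$.
\end{itemize}
By Lemma~\ref{lem:apex} below, $SymmDelJoin(\mathcal K)$ has this property. By Lemma~\ref{lem:induction}, every complex with this property is $(m-r-1)$-connected.
\end{proof}

\subsection{Finding a cone point}

In this subsection $\mathcal K$ satisfies the hypotheses of Theorem~\ref{thm:main}, and the integer $s$ is defined by
\begin{equation}\label{eq:s}
m=r(k+1)+s-1 .
\end{equation}

\begin{lemma}\label{lem:many}
Let $C_1,\dots,C_r\subseteq[m]$ be pairwise disjoint sets, each with $k+1$ or $k+2$ elements. Then some $C_i$ has $k+1$ elements and belongs to $K_j$ for at least $s$ indices $j$.
\end{lemma}

\begin{proof}
A set with $k+2$ elements lies in no $K_j$, so unavoidability gives $m<r(k+2)$. We can therefore add the unused elements of $[m]$ to the sets of size $k+1$, at most one to each. By \eqref{eq:s}, exactly $s-1$ sets now have $k+2$ elements. The other $r-s+1\geq 1$ sets have $k+1$ elements and are unchanged.

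Suppose that each of these $r-s+1$ sets belongs to fewer than $s$ complexes. Then each is missing from at least $r-s+1$ complexes, so we can assign to them, one after another, distinct complexes which do not contain them. Assign the remaining $s-1$ complexes to the sets of size $k+2$. Now no set belongs to its complex, contrary to unavoidability.
\end{proof}

\begin{lemma}\label{lem:apex}
The complex $X=SymmDelJoin(\mathcal K)$ has property $(*)$.
\end{lemma}

\begin{proof}
Let $\sigma=(A_1,\dots,A_r;B)\in X$ be small, with free rows $b_1<b_2<\cdots$, and put $C_i=A_i\cup\{b_i\}$ for $i\in[r]$. If $\rho$ is as in $(*)$ and does not already contain $(b_i,i)$, then row $b_i$ is free in $\rho$ and the $i$-th part of $\rho$ is $A_i$. Adding $(b_i,i)$ to $\rho$ just replaces this part by $C_i$.

If $|A_i|<k$ for some $i$, then $C_i$ lies in every $K_j$, and $x=(b_i,i)$ works.

Otherwise every $A_i$ has $k$ or $k+1$ elements. Lemma~\ref{lem:many} gives an $i$ such that $|A_i|=k$ and $C_i$ lies in at least $s$ complexes. Put $x=(b_i,i)$, let $\rho\not\ni x$ be as in $(*)$, and assign the parts of $\rho$ to distinct complexes containing them. Each part has at least $k$ elements, and $\rho$ has at most $m-r=rk+s-1$ vertices. Hence at most $s-1$ parts have $k+1$ elements, and one of the complexes containing $C_i$ is assigned to a part with $k$ elements. Parts with $k$ elements lie in every complex, so after an exchange we may assume that this part is $A_i$. Then the same assignment shows that $\rho\cup\{x\}\in X$.
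\end{proof}

\subsection{Induction on the rows}

As usual, $\lk\sigma$ denotes the complex of all $\tau$ disjoint from $\sigma$ with $\sigma\cup\tau\in X$. Put $c(\sigma)=|B(\sigma)|-r-1$.

\begin{lemma}\label{lem:induction}
If $X\subseteq[r]^{*m}$ has property $(*)$, then $\lk\sigma$ is $c(\sigma)$-connected for every $\sigma\in X$. In particular, $X=\lk\emptyset$ is $(m-r-1)$-connected.
\end{lemma}

\begin{proof}
For $0\leq v\leq m$ let
\[
Y_v(\sigma)=\{\tau\in\lk\sigma\ :\ \text{all vertices of $\tau$ in rows $1,\dots,v$ lie in $D(\sigma)$}\},
\]
so that $Y_0(\sigma)=\lk\sigma$. We show by downward induction on $v$ that $Y_v(\sigma)$ is $c(\sigma)$-connected for all $\sigma\in X$.

Let $v=m$. If $\sigma$ is not small, then $c(\sigma)\leq-2$ and there is nothing to prove. Otherwise take $x$ from $(*)$. A simplex $\tau\in Y_m(\sigma)$ is a subset of $D(\sigma)$, and $\dim\tau\leq c(\sigma)$ means precisely that $\sigma\cup\tau$ is small. Thus $x$ is a vertex of $Y_m(\sigma)$ whose closed star contains the $c(\sigma)$-skeleton. By Fact~A of the Appendix, $Y_m(\sigma)$ is $c(\sigma)$-connected.

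For the step from $v$ to $v-1$ we claim that
\begin{equation}\label{eq:cones}
Y_{v-1}(\sigma)=Y_v(\sigma)\ \cup\ \bigcup_x\ x*Y_v(\sigma\cup\{x\}),
\end{equation}
where $x$ runs over the vertices of $\lk\sigma$ in row $v$ which are not in $D(\sigma)$. Indeed, a simplex of $Y_{v-1}(\sigma)$ outside $Y_v(\sigma)$ contains exactly one such $x$. Occupying row $v$ does not change the numbering of the earlier free rows, so $D(\sigma)$ and $D(\sigma\cup\{x\})$ agree in rows $1,\dots,v-1$. A simplex $\tau\in\lk(\sigma\cup\{x\})$ has no vertex in row $v$. Hence $\tau\cup\{x\}\in Y_{v-1}(\sigma)$ if and only if $\tau\in Y_v(\sigma\cup\{x\})$, and in that case $\tau\in Y_v(\sigma)$. This proves \eqref{eq:cones}, and shows that the base of each cone is a subcomplex of $Y_v(\sigma)$.

By induction $Y_v(\sigma)$ is $c(\sigma)$-connected, and each base is $(c(\sigma)-1)$-connected because $c(\sigma\cup\{x\})=c(\sigma)-1$. Attaching the cones one at a time, we conclude from Fact~B that $Y_{v-1}(\sigma)$ is $c(\sigma)$-connected.
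\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Tverberg-Van Kampen-Flores theorem for balanced complexes}\label{sec:tverberg}

For completeness we include the standard deduction of the geometric consequence. It uses Volovikov's theorem \cite{vol} in the following form. Let $p$ be a prime and let $G=(\mathbb Z_p)^\nu$ act without fixed points, simplicially on a finite complex $X$ and orthogonally on $S^n$. If $X$ is $n$-connected, then there is no $G$-equivariant map $X\to S^n$.

\begin{thm}[{\cite[Theorem~3.2]{jpz}}]\label{thm:tverberg}
Let $r=p^\nu\geq2$ be a prime power, $d\geq1$, $N\geq(r-1)(d+2)$ and $m=N+1$. Let $\mathcal K$ be $(m,k)$-balanced and collectively unavoidable. Then every continuous map $f:\Delta_N\to\mathbb R^d$ admits pairwise disjoint faces $\sigma_1\in K_1,\dots,\sigma_r\in K_r$ with $f(\sigma_1)\cap\dots\cap f(\sigma_r)\neq\emptyset$.
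\end{thm}

\begin{proof}
Write a point of $X=SymmDelJoin(\mathcal K)$ as $\lambda_1y_1+\dots+\lambda_ry_r$, where $y_i\in\Delta_N$ is the component in column $i$. Send it to the orthogonal projection of
\[
\big(\lambda_1(1,f(y_1)),\dots,\lambda_r(1,f(y_r))\big)\in(\mathbb R^{d+1})^r
\]
to the space $W$ of $r$-tuples with sum zero. This defines a continuous $S_r$-equivariant map $F:X\to W$.

Let $G=(\mathbb Z_p)^\nu$ permute the $r$ columns by translation. It has no fixed points in $X$ or in the unit sphere of $W$. This sphere has dimension $(r-1)(d+1)-1\leq m-r-1$, so Theorem~\ref{thm:main} and Volovikov's theorem force $F$ to have a zero. At a zero all $\lambda_i$ equal $1/r$ and all $f(y_i)$ coincide. The supports of the $y_i$, suitably reordered, are the required faces.
\end{proof}

\subsection{Examples and a comparison with earlier proofs}

Let $K_j=\binom{[m]}{\leqslant m_j}$, where $m_j\in\{k,k+1\}$ and $m_1+\dots+m_r\geq m-r+1$. This family is balanced, and it is collectively unavoidable by counting elements. It leads to the balanced Van Kampen-Flores theorem of \cite{jvz}; see \cite[Corollary~3.3]{jpz}.

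Lemma~\ref{lem:induction} also applies to the ordinary deleted join $K_1*_\Delta\dots*_\Delta K_r$ of a collectively unavoidable family, balanced or not. For a small simplex $\sigma$, unavoidability gives an $i$ with $A_i\cup\{b_i\}\in K_i$, and $x=(b_i,i)$ satisfies $(*)$. So this complex is $(m-r-1)$-connected, which was proved by discrete Morse theory in \cite[Theorem~4.3(1)]{jnpz}.

\begin{rem}
In the symmetrized complex, whether one square of the diagonal can be added depends on which others are present, since the parts compete for the complexes $K_j$. The matching of \cite{jpz} tries the columns in a fixed order, and therefore has to follow the simplices left over after each step. Lemma~\ref{lem:many} finds one column which succeeds for all the relevant simplices at once, so nothing is left over in the dimensions that matter.
\end{rem}

\section{A weaker unavoidability condition}\label{sec:weaker}

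Unavoidability entered the proof only through Lemma~\ref{lem:many}. This yields the following extension, to be compared with the clique criterion of \cite[Proposition~4.2]{jpz}, whose proof uses the same count of sets of sizes $k+1$ and $k+2$.

\begin{prop}\label{prop:weaker}
Let $\mathcal K$ be $(m,k)$-balanced, and let $m=r(k+1)+s-1$ with $1\leq s\leq r$. Suppose that among any $r-s+1$ pairwise disjoint $(k+1)$-element sets, one belongs to $K_j$ for at least $s$ indices $j$. Then $SymmDelJoin(\mathcal K)$ is $(m-r-1)$-connected.
\end{prop}

\begin{proof}
Since $m<r(k+2)$, the first paragraph of the proof of Lemma~\ref{lem:many} shows that at least $r-s+1$ of the sets $C_i$ have $k+1$ elements. The hypothesis then gives the conclusion of that lemma, and Lemmas~\ref{lem:apex} and~\ref{lem:induction} apply unchanged.
\end{proof}

For $1\leq s\leq r$ this hypothesis follows from collective unavoidability, by the argument of Lemma~\ref{lem:many}. The converse fails. Take $r=2$ and $m=2k+2$, so that $s=1$. Let $K_2=\binom{[m]}{\leqslant k}$, and obtain $K_1$ from $K_2$ by adding all $(k+1)$-element sets containing $1$. Of two disjoint $(k+1)$-element sets, one contains $1$ and so lies in $K_1$. But if $|A|=k+1$ and $1\notin A$, then $A\notin K_1$ and $[m]\setminus A\notin K_2$.

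\section*{Appendix. Two facts about connectivity}

A complex is $(-1)$-connected if it has a vertex, and for $c\geq0$ it is $c$-connected if moreover every map to it from a sphere of dimension at most $c$ is null-homotopic. Every complex is $c$-connected for $c\leq-2$.

\medskip\noindent
\textbf{Fact A.} \emph{If the $c$-skeleton of $Y$ lies in the closed star of a vertex of $Y$, then $Y$ is $c$-connected.}

By cellular approximation, a map from a sphere of dimension at most $c$ can be deformed into the $c$-skeleton, and the star is contractible.

\medskip\noindent
\textbf{Fact B.} \emph{If $Y$ is $c$-connected, $Z\subseteq Y$ is a $(c-1)$-connected subcomplex, and $x$ is a new vertex, then $Y\cup(x*Z)$ is $c$-connected.}

This is clear for $c\leq0$. For $c\geq1$ it follows from the Van Kampen, Mayer-Vietoris and Hurewicz theorems; see \cite[Lemma~10.3]{bjo}.

\end{document}
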